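\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[theorem]{}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{Restriction of scalars, tight closure, and\\
Matijevic--Roberts type theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}%
\footnotetext{Key words: tight closure, $F$-pure, strongly $F$-regular,
$F$-injective. 2020 \textit{Mathematics Subject Classification}.
Primary 13A35; Secondary 14L30.}}

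\begin{abstract}
We give a short proof of Hashimoto's Matijevic--Roberts type theorem
for $F$-purity, strong $F$-regularity, and Cohen--Macaulay
$F$-injectivity, and remove its excellence hypothesis.
All three cases follow from one computation: restriction of scalars
along an essentially smooth local homomorphism changes neither the
tight closure of zero in a module nor the kernel of Frobenius on it.
\end{abstract}

\section{Introduction}

We fix a prime number $p$. Rings are commutative with identity, and
CMFI stands for Cohen--Macaulay $F$-injective.

The purpose of this note is to prove the following theorem by an
elementary argument that treats its three parts together.

\begin{trivlist}
\item[\hskip\labelsep\bf Theorem~\ref{main.thm}.]\itshape
Let a group scheme $G$ over a scheme $S$ act on a noetherian
$S$-scheme $X$. Suppose that the projection $G\times_S X\to X$ is smooth
of finite type, or that $G$ is of finite type over $S$ and $S$ is the
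spectrum of a perfect field.
For $y\in X$, let $Y$ be its reduced closure, $Y^*$ the smallest
$G$-stable closed subscheme containing $Y$, and $\eta$ the generic point
of any irreducible component of $Y^*$.
If one of $\cO_{X,\eta}$ and $\cO_{X,y}$ has characteristic $p$, then so
has the other, and the following hold.
\begin{description}
\item[1] $\cO_{X,\eta}$ is $F$-pure if and only if $\cO_{X,y}$ is.
\item[2] $\cO_{X,\eta}$ is strongly $F$-regular if and only if
$\cO_{X,y}$ is.
\item[3] $\cO_{X,\eta}$ is CMFI if and only if $\cO_{X,y}$ is.
\end{description}
\end{trivlist}

The implications from $\eta$ to $y$ are Hashimoto's theorem
\cite[Theorem~5.2]{Has10}, in which part {\bf 2} has the additional
hypothesis that $\cO_{X,\eta}$ is excellent.

Statements of this kind go back to the work of Hochster--Ratliff
\cite{HRa} and Matijevic--Roberts \cite{MR} on graded Cohen--Macaulay
rings. Hashimoto and Miyazaki \cite[Corollary~7.6]{HM} reduced them to
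smooth base change and flat descent. We keep their reduction, and prove
the form that we need in Lemma~\ref{orbit.thm}.
What we simplify is the base change, which is the difficult step.

In \cite{Has10}, the three properties are handled separately.
$F$-purity is obtained from the Radu--Andr\'e theorem.
For strong $F$-regularity, the definition is first converted into a
purity condition by means of injective hulls, and this condition is
tested on a single element $c$ such that inverting $c$ gives a regular
ring. The test is justified by completion and the $\Gamma$-construction,
and this is where excellence enters \cite[Lemmas~3.27 and 3.28]{Has10}.
The CMFI case uses a base change theorem for flat homomorphisms with
geometrically CMFI fibers, due to Hashimoto \cite{Has01} and
Aberbach--Enescu (see \cite{Enescu}), and extended to $F$-injectivity by
Datta and Murayama \cite{DM}.
For later accounts of base change, see \cite[Chapter~7]{MP} and
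\cite[Introduction]{DM}; the latter also records the ascent of strong
$F$-regularity under an excellence hypothesis.
These theorems apply to more general homomorphisms than ours, but only
smooth ones occur in Theorem~\ref{main.thm}.

For an essentially smooth local homomorphism $A\to B$, we take a
$B$-module and regard it as an $A$-module. We show that this changes
neither the tight closure of zero nor the kernel of Frobenius
(Theorem~\ref{restriction.thm}). The module is usually not finite over
$A$. This does no harm, because the definitions of $F$-purity and strong
$F$-regularity refer to all modules. Thus both properties ascend and
descend directly from their definitions, and the CMFI case is the same
equality applied to the top local cohomology module.
We use no test elements, injective hulls, completions, or
$\Gamma$-construction, nor the Radu--Andr\'e theorem.

The ingredients have precedents. The analogue of
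Theorem~\ref{restriction.thm} for tight closure under a localization is
\cite[Lemma~3.2]{Has10}.
For the passage of variants of strong $F$-regularity along \'etale maps,
see Schoutens \cite{Schoutens} and Datta--Smith \cite[section~6]{DS}.
Picking out a coefficient of a polynomial by means of the monomial basis
is a familiar way of constructing Frobenius splittings, see for example
\cite[section~2]{CV}; see also \cite[section~2]{CS} for such bases in the
relative setting.
The tensor decomposition of local cohomology in section~3 is used in
\cite[section~7]{HH} and \cite{DM}.
Our contribution is to combine these ideas into a statement on
restriction of scalars, which we have not found in the literature.

Section~2 contains this statement. Base change and descent are deduced
from it in section~3, and section~4 applies them to group actions.
The results that we quote are general facts on flatness, smoothness,
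local cohomology, and scheme theoretic images. They are stated in
(\ref{smooth.par}), (\ref{flat.par}), and (\ref{scheme.par}).

\section{Tight closure and restriction of scalars}

\begin{para}\label{def.par}
Let $R$ be a noetherian ring of characteristic $p$, and $R^\circ$ the set
of its elements that lie in no minimal prime. We write $R^{(-e)}$ for the
ring $R$, made into an $R$-algebra by $r\mapsto r^{p^e}$, and $c^{(-e)}$
for $c\in R$ regarded as an element of $R^{(-e)}$.
For an arbitrary $R$-module $M$, put
\begin{align*}
\Fr_R(M)&:=\{m\in M\mid m\otimes 1=0\text{ in }M\otimes_RR^{(-1)}\},\\
\Cl_R(M)&:=\{m\in M\mid \text{for some $c\in R^\circ$ and all $e\gg0$,}\\
&\hspace{8em} m\otimes c^{(-e)}=0\text{ in }M\otimes_RR^{(-e)}\}.
\end{align*}
Thus $\Cl_R(M)$ is the tight closure of zero in $M$.
An $R$-linear map $M\to M'$ sends $\Fr_R(M)$ into $\Fr_R(M')$, and
$\Cl_R(M)$ into $\Cl_R(M')$.
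In this notation, the definitions used in \cite{Has10} read as follows.
\begin{description}
\item[1] $R$ is \emph{$F$-pure} if $\Fr_R(M)=0$ for every $R$-module $M$.
\item[2] $R$ is \emph{strongly $F$-regular} if $\Cl_R(M)=0$ for every
$R$-module $M$. Passing to quotients, this is Hochster's condition that
every submodule of every module be tightly closed
\cite[Definition~3.3]{Has10}.
\item[3] A local ring $(R,\fm)$ is \emph{CMFI} if it is Cohen--Macaulay
and $\Fr_R(H^{\dim R}_\fm(R))=0$.
\end{description}
\end{para}

\begin{para}\label{smooth.par}
A local homomorphism $A\to B$ of noetherian local rings is
\emph{essentially smooth} if $B$ is a localization of a smooth
$A$-algebra. Such a homomorphism is faithfully flat, and its closed fiber
is regular. It factors as
\[
A\longrightarrow P:=A[t_1,\ldots,t_n]\longrightarrow B,
\]
where $B$ is a localization of an \'etale $P$-algebra
\cite[Tag~054L]{Stacks}. In particular, there are no strict inclusions
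between primes of $B$ lying over the same prime of $P$.
In characteristic $p$, the map
\begin{equation}\label{etale.eq}
B\otimes_PP^{(-e)}\longrightarrow B^{(-e)},\qquad
b\otimes f^{(-e)}\mapsto(b^{p^e}f)^{(-e)}
\end{equation}
is an isomorphism for every $e\geq1$, since the relative Frobenius of an
\'etale map is an isomorphism \cite[Tag~0EBS]{Stacks}, as is that of a
localization.
\end{para}

\begin{theorem}\label{restriction.thm}
Let $A\to B$ be an essentially smooth local homomorphism of noetherian
local rings of characteristic $p$. For every $B$-module $M$,
\[
\Fr_B(M)=\Fr_A(M)\qquad\text{and}\qquad\Cl_B(M)=\Cl_A(M).
\]
\end{theorem}

\begin{proof}
Choose $P$ as in (\ref{smooth.par}). Let $q=p^e$ and
$\Lambda=\{0,\ldots,q-1\}^n$. Consider the $P$-linear map
\[
\bigoplus_{\alpha\in\Lambda}P\otimes_AA^{(-e)}\longrightarrow P^{(-e)}
\]
which sends $t^\beta\otimes a^{(-e)}$ in the $\alpha$th summand to
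$(at^{q\beta+\alpha})^{(-e)}$. It is bijective, because every exponent
is uniquely of the form $q\beta+\alpha$. With (\ref{etale.eq}), this
gives
\[
M\otimes_BB^{(-e)}\cong M\otimes_PP^{(-e)}
\cong\bigoplus_{\alpha\in\Lambda}M\otimes_AA^{(-e)}.
\]
If $m\in M$ and $f=\sum_\alpha a_\alpha t^\alpha\in P$ has degree less
than $q$, then $m\otimes f^{(-e)}$ corresponds to
$(m\otimes a_\alpha^{(-e)})_\alpha$. Therefore
\begin{multline}\label{key.eq}
m\otimes f^{(-e)}=0\text{ in }M\otimes_BB^{(-e)}\\
\iff m\otimes a_\alpha^{(-e)}=0\text{ in }M\otimes_AA^{(-e)}
\text{ for all }\alpha.
\end{multline}
Taking $f=1$ and $e=1$, we get $\Fr_B(M)=\Fr_A(M)$.
Since $A\to B$ is flat, it maps $A^\circ$ into $B^\circ$ by going-down.
So taking $f\in A^\circ$, we get $\Cl_A(M)\subset\Cl_B(M)$.

Conversely, let $m\in M$ and $c\in B^\circ$ satisfy
$m\otimes c^{(-e)}=0$ for $e\gg0$.
We claim that some $f\in P^\circ$ maps into $cB$.
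If not, then by prime avoidance the inverse image of $cB$ lies in a
minimal prime $\fp$ of $P$. So $cB$ does not meet the image of
$P\setminus\fp$, and is contained in a prime $\fq$ of $B$ that does not
meet it either. Every prime contained in $\fq$ then lies over $\fp$.
By (\ref{smooth.par}), $\fq$ is minimal, contrary to $c\in B^\circ$.
This proves the claim.

As the image of $f$ is a multiple of $c$, we have $m\otimes f^{(-e)}=0$
for $e\gg0$. Let $I\subset A$ be the ideal generated by the coefficients
of $f$. Since $p^e>\deg f$ for $e\gg0$, (\ref{key.eq}) shows that for all
large $e$,
\[
m\otimes a^{(-e)}=0\text{ in }M\otimes_AA^{(-e)}\quad
\text{for every }a\in I.
\]
Minimal primes of $A$ extend to minimal primes of $P$, and
$f\in P^\circ$. Hence $I$ lies in no minimal prime of $A$, and it meets
$A^\circ$ by prime avoidance. Thus $m\in\Cl_A(M)$.
\end{proof}

\section{Smooth base change and descent}

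\begin{para}\label{flat.par}
If $x_1,\ldots,x_d$ is a system of parameters of a noetherian local ring
$(R,\fm)$, then
\[
H^d_\fm(R)\cong\varinjlim_j R/(x_1^j,\ldots,x_d^j)\neq0,
\]
where the transition maps are multiplication by $x_1\cdots x_d$
\cite[section~3.5]{BH}.

Let $(A,\fm)\to(B,\fn)$ be a flat local homomorphism of noetherian local
rings with $B/\fm B$ Cohen--Macaulay. Then
$\dim B=\dim A+\dim B/\fm B$, and $B$ is Cohen--Macaulay if and only if
$A$ is \cite[Theorem~15.1 and Corollary to Theorem~23.3]{Mat}.
If a sequence in $\fn$ is regular on $B/\fm B$, then the quotient of $B$
by it is $A$-flat \cite[Corollary to Theorem~22.5]{Mat}.
Finally, a flat $A$-module $W$ with $W\neq\fm W$ is faithfully flat
\cite[Theorem~7.2]{Mat}.
\end{para}

\begin{proposition}\label{base-change.thm}
Let $(A,\fm)\to(B,\fn)$ be an essentially smooth local homomorphism of
noetherian local rings of characteristic $p$. Then $A$ is $F$-pure
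\textup(resp.\ strongly $F$-regular, CMFI\textup) if and only if $B$ is.
\end{proposition}

\begin{proof}
Let $K$ stand for $\Fr$ or for $\Cl$.
If $K_A$ vanishes on all $A$-modules, then $K_B(M)=K_A(M)=0$ for every
$B$-module $M$ by Theorem~\ref{restriction.thm}.
Suppose that $K_B$ vanishes on all $B$-modules. An $A$-module $N$ embeds
in $B\otimes_AN$ by faithful flatness, so
\[
K_A(N)\subset K_A(B\otimes_AN)=K_B(B\otimes_AN)=0.
\]
This settles $F$-purity and strong $F$-regularity.

For the CMFI property, the Cohen--Macaulay condition is covered by
(\ref{flat.par}). Let $x_1,\ldots,x_d$ be a system of parameters of $A$,
and let $y_1,\ldots,y_r\in\fn$ lift one of the regular local ring
$B/\fm B$. Together they form a system of parameters of $B$. Put
\[
W:=\varinjlim_j B/(y_1^j,\ldots,y_r^j),
\]
with transition maps $y_1\cdots y_r$. By (\ref{flat.par}), each term is
$A$-flat, and $W/\fm W\cong H^r_\fn(B/\fm B)\neq0$.
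So $W$ is faithfully flat over $A$. Moreover,
\[
H^{d+r}_\fn(B)\cong
\varinjlim_j\bigl(A/(x_1^j,\ldots,x_d^j)\otimes_A
B/(y_1^j,\ldots,y_r^j)\bigr)\cong H^d_\fm(A)\otimes_AW.
\]
By Theorem~\ref{restriction.thm} and the flatness of $W$,
\[
\Fr_B(H^{d+r}_\fn(B))\cong\Fr_A(H^d_\fm(A)\otimes_AW)
\cong\Fr_A(H^d_\fm(A))\otimes_AW.
\]
As $W$ is faithfully flat, the left side is zero if and only if
$\Fr_A(H^d_\fm(A))$ is.
\end{proof}

\section{Matijevic--Roberts type theorem}

\begin{para}\label{scheme.par}
We recall two facts. First, the scheme theoretic image of a quasi-compact
morphism is supported on the closure of the image, and its formation
commutes with flat base change \cite[Tags~01R8 and 081I]{Stacks}.
Second, if $G$ is a group scheme of finite type over a perfect field,
then $G_{\mathrm{red}}$ is a smooth closed subgroup scheme
\cite[Tags~047R, 047N, and 047P]{Stacks}.
\end{para}

\begin{para}\label{setting.par}
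Let $G$ be a group scheme over a scheme $S$, and $a:G\times X\to X$ an
action on a noetherian $S$-scheme $X$. Products are taken over $S$.
We assume one of the following.
\begin{description}
\item[(a)] The projection $p_2:G\times X\to X$ is smooth of finite type.
\item[(b)] $S$ is the spectrum of a perfect field, and $G$ is of finite
type over $S$.
\end{description}
In both cases $p_2$ is flat of finite type.
Fix $y\in X$, and give $Y:=\overline{\{y\}}$ its reduced structure.
Write $Y^*$ for the smallest $G$-stable closed subscheme containing $Y$,
and let $\eta$ be the generic point of one of its irreducible components.
\end{para}

The next lemma is a form of the reduction of Hashimoto and Miyazaki
\cite[section~7]{HM}.

\begin{lemma}\label{orbit.thm}
There are a noetherian local ring $B$ and essentially smooth local
homomorphisms $\cO_{X,\eta}\to B\leftarrow\cO_{X,y}$.
\end{lemma}

\begin{proof}
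The scheme $G\times Y$ is noetherian. Let $Z$ be the scheme theoretic
image of $a:G\times Y\to X$. It contains $Y$, and lies in every
$G$-stable closed subscheme containing $Y$.
By flat base change along $p_2$, the scheme theoretic image of
\[
G\times G\times Y\to G\times X,\qquad(g,h,v)\mapsto(g,hv)
\]
is $G\times Z$. This morphism factors through $a^{-1}(Z)$, because
$g(hv)=(gh)v$. Hence $G\times Z\subset a^{-1}(Z)$. So $Z$ is $G$-stable,
and $Z=Y^*$.

Let $z_1,\ldots,z_s$ be the generic points of the irreducible components
of $G\times Y$. Then $Y^*$ is, as a set, the union of the closures of
the $a(z_i)$. Thus $\eta=a(z)$ for some $z=z_i$. Since $G\times Y\to Y$
is flat, $p_2(z)=y$.

Put $H=G$ in case {\bf (a)}, and $H=G_{\mathrm{red}}$ in case {\bf (b)}.
Then $H\times X$ has the same points as $G\times X$, and
$p_2:H\times X\to X$ is smooth. So is $a:H\times X\to X$, being the
composite of the automorphism $(h,x)\mapsto(h,hx)$ with $p_2$.
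Now $B:=\cO_{H\times X,z}$, with the homomorphisms induced by $a$ and
$p_2$, is as required.
\end{proof}

\begin{theorem}\label{main.thm}
In the situation of \textup{(\ref{setting.par})}, if one of
$\cO_{X,\eta}$ and $\cO_{X,y}$ has characteristic $p$, then so has the
other, and the following hold.
\begin{description}
\item[1] $\cO_{X,\eta}$ is $F$-pure if and only if $\cO_{X,y}$ is.
\item[2] $\cO_{X,\eta}$ is strongly $F$-regular if and only if
$\cO_{X,y}$ is.
\item[3] $\cO_{X,\eta}$ is CMFI if and only if $\cO_{X,y}$ is.
\end{description}
\end{theorem}

\begin{proof}
Take $B$ as in Lemma~\ref{orbit.thm}. Both homomorphisms to $B$ are
faithfully flat, hence injective, so the three rings have the same
characteristic. Apply Proposition~\ref{base-change.thm} to each
homomorphism.
\end{proof}

In particular, excellence can also be dropped from the graded case
\cite[Corollary~5.3]{Has10}.

\begin{corollary}
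Let $\fp$ be a prime ideal of a noetherian $\mathbb Z^n$-graded ring $R$
of characteristic $p$, and $\fp^*$ the largest homogeneous ideal contained
in $\fp$. Then $R_\fp$ is $F$-pure \textup(resp.\ strongly $F$-regular,
CMFI\textup) if and only if $R_{\fp^*}$ is.
\end{corollary}

\begin{proof}
The grading is an action of the smooth $\mathbb Z$-group scheme
$\mathbb G_m^n$ on $\Spec R$, and the stable closed subschemes are those
defined by homogeneous ideals. For $y=\fp$ we thus have
$Y^*=\Spec R/\fp^*$. As $\fp^*$ is prime, $\eta=\fp^*$, and
Theorem~\ref{main.thm} applies.
\end{proof}

\end{document}
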